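\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nHF}{\overline{\mathrm{HF}}}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\HM}{HM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The endpoint property of local homology]{A short proof of the endpoint property of local homology, with applications to Reeb orbits in $T^*S^n$}
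\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local Floer homology, symplectic germs, closed Reeb orbits, dynamical convexity}
\subjclass[2020]{37J46, 53D40, 58E05}

\begin{document}

\begin{abstract}
Duan, Qi and Xie proved that the local Floer homology of an isolated periodic orbit has total dimension one as soon as it is nontrivial at an end of the Conley--Zehnder index interval. We give a short proof. An explicit deformation, which creates no fixed points and preserves the nullity, turns the return map into the flow of a small autonomous Hamiltonian. For such a flow the statement is classical Morse theory.

We also rederive their multiplicity and ellipticity theorems for dynamically convex hypersurfaces in $T^*S^n$, replacing normal forms, splitting numbers and the common index jump theorem by one index formula.
\end{abstract}

\maketitle

\section{Introduction and main results}

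\subsection{Background and main results}
A contact form $\alpha$ on a manifold $M$ determines the \textit{Reeb field}, the section of $\ker d\alpha$ on which $\alpha$ equals $1$. Its periodic trajectories, taken up to time shift, are the \textit{closed Reeb orbits}. We write $\gamma^k$ for the $k$-fold cover of $\gamma$, and call an orbit \textit{simple} if it is not such a cover with $k>1$.

On fiberwise star-shaped hypersurfaces in $T^*S^n$, the least possible number of simple closed orbits is expected to be $2\lfloor\frac{n+1}2\rfloor$, as in the Katok--Ziller examples \cite{Z83}. Call $\alpha$ \textit{dynamically convex} if every closed orbit has lower Conley--Zehnder index $\mu_-\geq n-1$. Under this assumption, Abreu and Macarini confirmed the expected bound for non-degenerate forms \cite{AM17}, and Ginzburg and G\"urel found $\lfloor\frac n2\rfloor-1$ orbits in general \cite{GG20}.

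Duan, Qi and Xie \cite{DQX26} raised the latter bound to $\lfloor\frac{n+1}2\rfloor$. Their main result, on which this improvement rests, is the following \textit{endpoint property}. The purpose of this paper is to prove it simply. Throughout, $\K$ is an arbitrary field.

\begin{thm}[{\cite[Theorem~1.1]{DQX26}}]\label{endpoint}
\textup{(i)} Consider an isolated one-periodic orbit $x$ of a smooth one-periodic Hamiltonian $H$, defined near the graph of $x$, on a symplectic manifold $W^{2n}$. Use any symplectic trivialization $\tau$ of $x^*TW$ for the grading. If $\HF_e(H,x;\K)\neq0$ for $e=\mu_-(x;\tau)$ or $e=\mu_+(x;\tau)$, then $\HF_e(H,x;\K)\cong\K$ and the homology vanishes in all other degrees.

\textup{(ii)} Consider an isolated closed Reeb orbit $\gamma=\eta^k$ on $(M^{2n-1},\alpha)$, $n\geq2$, with $\eta$ simple and $k$ invertible in $\K$. The same conclusion holds for $\SH^{S^1}_*(\gamma;\K)$ and $\mu_\pm(\gamma;\tau)$, for any symplectic trivialization $\tau$ of $\ker\alpha$ along $\gamma$.
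\end{thm}

\begin{rem}
Li, Liu and Wang proved the case of the upper endpoint under an extra index assumption, and conjectured that this assumption is unnecessary \cite[Theorems~1.8 and~4.1]{LLW25}. See also \cite[Theorem~D]{CGG26} for a related concentration result.

The proof in \cite{DQX26} passes to the local Lagrangian Floer homology of the diagonal and the graph of the return map. It then compares holomorphic strips with gradient lines, matches orientations at both stages, and computes the degree shift with the Robbin--Salamon index. The other known way to reach Morse theory, due to Ginzburg and G\"urel \cite[Section~4]{GG10}, first deforms the germ into a product of a non-degenerate and a totally degenerate germ. It then applies the K\"unneth formula and a generating function of the second factor. Our proof needs no Lagrangian Floer theory, no decomposition of the germ or of its linearization, and no computation of a shift.
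\end{rem}

For the applications, let $n\geq3$ and let $M\subset T^*S^n$ be a closed fiberwise star-shaped hypersurface around the zero section, with the contact form $\alpha$ induced by the Liouville form.

\begin{thm}[\cite{DQX26}]\label{multiplicity}
If $\alpha$ is dynamically convex, then the number of its simple closed Reeb orbits is at least $\lfloor\frac{n+1}2\rfloor$.
\end{thm}

The form $\alpha$ is \textit{non-degenerate} if no closed orbit has the Floquet multiplier $1$. An orbit is \textit{irrationally elliptic} if its linearized return map is symplectically conjugate to a direct sum of plane rotations through irrational multiples of $\pi$.

\begin{thm}[\cite{DQX26}]\label{elliptic}
If $\alpha$ is dynamically convex and non-degenerate, and its simple closed Reeb orbits are finite in number, then at least two of them are irrationally elliptic.
\end{thm}

\subsection{Outline of the proofs}
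Let $\varphi$ be the return map and $\delta=\varphi-\id$. For a symmetric matrix $S$, consider the map
\[
z+JS\delta(z)\longmapsto\varphi(z)+JS\delta(z).
\]
Whenever it is well defined, it is symplectic and has the same displacement vectors as $\varphi$, attached at different points. We call it a \textit{shear} of $\varphi$. By increasing the eigenvalues of $S$ in absolute value, one at a time, we bring the linearization as close to the identity as we please. A second deformation leads to an autonomous flow. The nullity never changes, so $\mu_\pm$ do not change either, and Theorem~\ref{endpoint} follows. The proof is complete at the end of Section~\ref{sec:local}.

A shear amounts to changing the Lagrangian complement that defines a generating function, a freedom used in \cite{GG10,DQX26}. What we add is its use to make an arbitrary germ $C^1$-small. The second deformation is a version of the comparison between a $C^1$-small map and its generating function, due to Hingston \cite{H09} and Ginzburg \cite{G10}.

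For Theorems~\ref{multiplicity} and~\ref{elliptic} we keep the counting scheme of \cite{DQX26}, which builds on \cite{LZ02,W08,GG20}. We also quote the same global results, listed in Section~\ref{sec:global}. The simplification there is confined to the index theory in Sections~\ref{sec:index} and~\ref{sec:proofs}.

\section{Local homology and the endpoint property}\label{sec:local}

\subsection{Conley--Zehnder indices}
On $\R^{2n}$ we use $\omega=\langle J\cdot,\cdot\rangle$ and $X_H=J\nabla H$. For a path $\Phi:[0,1]\to\Sp(2n)$ starting at $I$, let $\nu=\dim\ker(\Phi(1)-I)$ be its nullity and $\hat\mu$ its mean index. Let $\mu_-$ and $\mu_+$ be the lower and upper semicontinuous extensions of the Conley--Zehnder index. Recall from \cite{L02} and \cite[Section~4]{GG20} that $\mu_+-\mu_-=\nu$. Moreover, $\mu_\pm-\hat\mu$ depends only on $\Phi(1)$ and is additive under direct sums. We need two further facts.
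\begin{itemize}
\item[(I1)] In a continuous family of paths with constant nullity, $\mu_\pm$ are constant. Indeed, $\mu_-=\mu_+-\nu$ is then both lower and upper semicontinuous.
\item[(I2)] If $S$ is symmetric, $\|S\|<2\pi$, and $S$ has $s_+$ positive and $s_-$ negative eigenvalues, then the path $e^{tJS}$ has $\mu_-=s_+-n$ and $\mu_+=n-s_-$.
\end{itemize}

\subsection{Local homology}\label{sec:facts}
The local Morse homology $\HM_*$, the local Floer homology $\HF_*$ and the local equivariant symplectic homology $\SH^{S^1}_*$ are defined as in \cite{G10,GG10,GG20}, with coefficients in $\K$. We use the following standard properties.
\begin{itemize}
\item[(M)] Let $0$ be an isolated critical point of a smooth function $f$, with Morse index $\iota$ and nullity $\nu$. Then $\HM_*(f,0)$ is supported in $[\iota,\iota+\nu]$. If it is nonzero in degree $\iota$ or $\iota+\nu$, its total dimension is one. See \cite{GM69} and \cite[Chapter~I, Corollary~5.1]{C93}.

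\item[(F1)] $\HF_*(H^s,x)$ is constant in a family of Hamiltonians $H^s$ for which $x$ is \textit{uniformly isolated}, that is, the only one-periodic orbit in a neighborhood independent of $s$. See \cite[Section~3.2]{GG10}.

\item[(F2)] A one-periodic symplectic change of coordinates along $x$ identifies the local Floer complexes. It shifts the grading and $\mu_\pm$ by the same even integer, as does a change of $\tau$. See \cite[Section~3.2]{G10}. Thus the groups
\[
\nHF_j(\varphi):=\HF_{\mu_-(x;\tau)+j}(H,x)
\]
depend only on the germ $\varphi$ of the time-one map $\varphi_H^1$, written in a Darboux chart centered at $x(0)$.

\item[(F3)] If $0$ is an isolated critical point of an autonomous Hamiltonian $F$ on $\R^{2n}$ and $\|d^2F(0)\|<1$, then $\HF_j(F,0)\cong\HM_{j+n}(-F,0)$. This is Floer's identification of cylinders with gradient lines, which holds with orientations \cite{F89,HS95}. For the local statement see \cite[Lemma~3.6]{G10}, where the sign convention is the opposite one.

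\item[(R)] Let $\gamma$ be as in Theorem~\ref{endpoint}(ii). Its return map is generated by a local Hamiltonian $H_\gamma$ with a constant isolated orbit $p$ having the same indices as $\gamma$ \cite[Lemma~5.2]{HM15}. The graded space $\SH^{S^1}_*(\gamma)$ is isomorphic to the subspace of invariants of a $\Z_k$-action on $\HF_*(H_\gamma,p)$. See \cite[Theorem~1.2]{F20} and \cite[Lemma~2.9]{CGG24}.
\end{itemize}

\subsection{Deformation of germs}
By a \textit{germ} we mean a germ of a symplectomorphism of $(\R^{2n},0)$ with an isolated fixed point at $0$. A smooth family of germs $\varphi_s$, $s\in[0,1]$, is \textit{admissible} if $0$ is a uniformly isolated fixed point and $\dim\ker(d\varphi_s(0)-I)$ is constant. Two germs are \textit{equivalent} if a finite chain of admissible families joins them.

\begin{pro}\label{pro:deform}
Every germ $\varphi$ is equivalent to the time-one map $\varphi_F^1$ of an autonomous Hamiltonian $F$ with an isolated critical point at $0$ and $\|d^2F(0)\|<\frac13$.
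\end{pro}

\begin{proof}
Put $\delta=\varphi-\id$ and $D=d\delta(0)$.

\smallskip
\noindent\textbf{Step 1.} \textit{Reduction to the case $\|D\|\leq\frac14$.}

Choose an orthonormal basis $e_1,\dots,e_m$ of $\im D$. For $t\in\R^m$ set
\[
S_t=\sum_i t_i\langle e_i,\cdot\rangle e_i,\qquad
a_t=\id+JS_t\delta,\qquad b_t=\varphi+JS_t\delta=a_t+\delta .
\]
Let $v,w$ be tangent vectors at any point, and let $v',w'$ be their images under $d\delta$. Since $\varphi^*\omega=\omega$ and $S_t$ is symmetric,
\[
(b_t^*\omega-a_t^*\omega)(v,w)=\omega(v',JS_tw')+\omega(JS_tv',w')
=\langle v',S_tw'\rangle-\langle S_tv',w'\rangle=0 .
\]
Hence $\varphi_t=b_t\circ a_t^{-1}$ is symplectic near $0$ whenever $g(t):=\det(I+JS_tD)$ is nonzero, and
\begin{equation}\label{eq:shear}
\varphi_t-\id=\delta\circ a_t^{-1}.
\end{equation}
By \eqref{eq:shear}, every segment in $\{g\neq0\}$ gives an admissible family.

Varying $t_i$ changes $I+JS_tD$ by a multiple of a fixed matrix of rank one. So $g$ is affine in each variable separately, and $g(0)=1$. An affine function on $\R$ that is nonzero at $0$ has no zero on at least one of the two half-lines. Given $R>0$, we can therefore move $t_1$ from $0$ to $R$ or $-R$, then $t_2$, and so on, keeping $g\neq0$. Thus $\varphi=\varphi_0$ is equivalent to some $\varphi_t$ with $|t_i|=R$ for all $i$.

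Let $\Pi$ be the orthogonal projection onto $\im D$. Because $I+D$ is symplectic, $\ker D$ is $\omega$-orthogonal to $\im D$. So $\Pi J$ vanishes on $\ker D$, and $|\Pi Jv|\leq C|Dv|$ for all $v$, with $C$ depending only on $D$. Consequently
\[
|da_t(0)v|\geq|\Pi J(v+JS_tDv)|=|\Pi Jv-S_tDv|\geq(R-C)|Dv| .
\]
For $R=C+4$, this and \eqref{eq:shear} give $\|d\varphi_t(0)-I\|\leq\frac14$.

\smallskip
\noindent\textbf{Step 2.} \textit{The case $\|D\|\leq\frac14$.}

Define a vector field near $0$ by $X=\delta\circ(\id+\frac12\delta)^{-1}$. It has an isolated zero at $0$, and $\|dX(0)\|\leq\frac27$. So $X$ is $\frac13$-Lipschitz on a small ball. For $r\in[0,1]$, the local diffeomorphisms $c_r^\pm=\id\pm\frac r2X$ satisfy
\[
(c_r^+)^*\omega-(c_r^-)^*\omega=r\,\mathcal L_X\omega,
\qquad \varphi=c_1^+\circ(c_1^-)^{-1}.
\]
Taking $r=1$ shows that $\mathcal L_X\omega=0$. Hence $X=X_F$ for a function $F$, which is Poincar\'e's generating function of $\varphi$. Hence also the maps
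\[
\psi_s=\varphi_F^s\circ c^+_{1-s}\circ(c^-_{1-s})^{-1},\qquad s\in[0,1],
\]
are symplectic. They join $\psi_0=\varphi$ to $\psi_1=\varphi_F^1$.

To see that this family is admissible, take $y$ near $0$ and put $z=c^-_{1-s}(y)$ and $y_t=\varphi_F^t(c^+_{1-s}(y))$ for $0\leq t\leq s$. Then
\[
\psi_s(z)-z=X(y)+\int_0^s\bigl(X(y_t)-X(y)\bigr)\,dt .
\]
Let $\rho=\max_t|X(y_t)-X(y)|$. We have
\[
|y_t-y|\leq\tfrac{1-s}2|X(y)|+s(|X(y)|+\rho)\leq|X(y)|+\rho .
\]
The Lipschitz bound gives $\rho\leq\frac13(|X(y)|+\rho)$, that is, $\rho\leq\frac12|X(y)|$. Therefore
\[
\tfrac12|X(y)|\leq|\psi_s(z)-z|\leq\tfrac32|X(y)|
\]
for all $s$ and all $y$ in a fixed neighborhood of $0$. So $0$ is uniformly isolated. Linearizing these inequalities at $0$ shows that $\dim\ker(d\psi_s(0)-I)=\dim\ker dX(0)$ for all $s$.
\end{proof}

\subsection{Proof of Theorem~\ref{endpoint}}
(i) By (F2), we may assume that $x$ is the constant orbit $0\in\R^{2n}$. Let $\varphi=\varphi_H^1$, and let $\nu$ be the nullity of $x$.

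First, $\nHF_*$ is constant along any admissible family $\varphi_s$ with $\varphi_0=\varphi$. Indeed, take a smooth $\lambda:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Near the origin, the isotopy
\[
t\longmapsto\varphi_H^t\circ\varphi^{-1}\circ\varphi_{s\lambda(t)}
\]
is generated by a one-periodic Hamiltonian $H^s$ with time-one map $\varphi_s$. Both $\HF_*(H^s,0)$ and $\mu_-$ are independent of $s$, by (F1) and (I1).

Now take $F$ from Proposition~\ref{pro:deform}, and let $\iota$ be the Morse index of $-F$ at $0$. The nullity of $d^2F(0)$ is $\nu$. By (I2), the constant orbit $0$ of $F$ has $\mu_-=\iota-n$. So (F2) and (F3) give
\[
\HF_{\mu_-(x;\tau)+j}(H,x)=\nHF_j(\varphi)\cong\nHF_j(\varphi_F^1)\cong\HM_{\iota+j}(-F,0).
\]
The degrees $\mu_-(x;\tau)$ and $\mu_+(x;\tau)$ correspond to $j=0$ and $j=\nu$, and (M) finishes the proof.

(ii) By (R), $\SH^{S^1}_*(\gamma)$ is a graded subspace of $\HF_*(H_\gamma,p)$. If the subspace is nonzero at an endpoint, then the ambient space has total dimension one by (i). \qed

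\medskip
The same argument recovers the familiar inclusion
\begin{equation}\label{eq:supp}
\{m\mid\SH^{S^1}_m(\gamma)\neq0\}\subset[\mu_-(\gamma),\mu_+(\gamma)].
\end{equation}

\section{Positive equivariant symplectic homology}\label{sec:global}

From now on $\K=\Q$, the pair $(M,\alpha)$ is as in Theorem~\ref{multiplicity}, and $d=n-1$. Indices are computed with capping disks in the domain $W\subset T^*S^n$ bounded by $M$. We may assume that there are only finitely many simple closed orbits $\gamma_1,\dots,\gamma_r$. Their mean indices $\hat\mu_i$ are positive, as we check after \eqref{eq:mean}. Put
\[
b_m=\dim\SH^{S^1,+}_m(W),\qquad c_m=\sum_{i,k}\dim\SH^{S^1}_m(\gamma_i^k),\qquad
\chi(\gamma)=\sum_m(-1)^m\dim\SH^{S^1}_m(\gamma).
\]
Let $\theta=1$ for even $d$ and $\theta=0$ for odd $d$, and let $B=d+1+\theta$. We quote five results.
\begin{itemize}
\item[(G1)] \cite[Proposition~3.12]{GG20}. The Poincar\'e series is
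\[
\sum_m b_mt^m=(t^d+t^{3d}+t^{5d}+\cdots)(1+t^2+\dots+t^{2d}+\theta t^d).
\]
In particular, $b_m=0$ unless $m\equiv d\pmod2$, and $\sum_{m<(2h+1)d}b_m=hB-1$ for $h\in\N$.

\item[(G2)] \cite[Corollary~3.14]{GG20}. For each $h\in\N$ there are closed orbits $\eta_0,\dots,\eta_d$ with strictly increasing periods such that $\SH^{S^1}_{(2h-1)d+2m}(\eta_m)\neq0$ for $0\leq m\leq d$.

\item[(G3)] \cite[Section~3.5]{GGM18}. For every $K$ we have $\sum_{m\leq K}(-1)^{K-m}(c_m-b_m)\geq0$.

\item[(G4)] \cite[Theorem~2.8, Remark~3.13]{GG15} and \cite[Theorem~1.5]{HM15}. Each sequence $k\mapsto\chi(\gamma_i^k)$ is periodic, and the mean values $\hat\chi_i$ satisfy $\sum_i\hat\chi_i/\hat\mu_i=(-1)^dB/(2d)$.

\item[(G5)] \cite[Theorem~2]{GHHM13}; see also \cite[p.~570]{GG20}. Let $\gamma$ be a simple isolated orbit that is \textit{totally degenerate}, meaning that all its Floquet multipliers equal $1$. If $\SH^{S^1}_{\hat\mu(\gamma^k)+d}(\gamma^k)\neq0$ for infinitely many $k$, then there are infinitely many simple closed orbits.
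\end{itemize}
The theorem cited in (G5) assumes that $\gamma$ is a symplectically degenerate maximum. This follows from our hypothesis by (R) and \cite[Proposition~5.1]{GG10}. We need (G5) only for Theorem~\ref{multiplicity} with $n$ odd.

\section{Index iteration}\label{sec:index}

\subsection{Index iteration formula}
Let $\Phi$ be a path in $\Sp(2d)$ from $I$ to $P$, and let $\Phi^k$ be its $k$-th iterate. The \textit{Krein form} on $\C^{2d}$ is the $P$-invariant Hermitian form $\pm\sqrt{-1}\,\omega(v,\bar w)$, with the sign chosen to make it positive on $\ker(J-\sqrt{-1})$. It is non-degenerate on the generalized eigenspace $E_\lambda$ of each unit eigenvalue $\lambda$. These spaces are mutually orthogonal, and complex conjugation reverses the sign of the form.

List the unit eigenvalues as $e^{2\pi\sqrt{-1}a_1},\dots,e^{2\pi\sqrt{-1}a_q}$, repeating each $\lambda$ as many times as the form has positive squares on $E_\lambda$. Then $q\leq d$. We call the $a_j$ the \textit{angles} of $\Phi$. With $\{a\}$ denoting the fractional part, define an odd one-periodic function by
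\[
\sigma(a)=1-2\{a\}\quad(a\notin\Z),\qquad\sigma(a)=0\quad(a\in\Z).
\]
For non-degenerate $\Phi$, the construction of the index in \cite[Section~3]{SZ92} gives the standard formula
\begin{equation}\label{eq:SZ}
\mu_\pm(\Phi)-\hat\mu(\Phi)=\sum_j\sigma(a_j).
\end{equation}
The next lemma is a compact form of Long's iteration formula \cite{L02}.

\begin{lem}\label{lem:formula}
Let $Z_k=\{j\mid ka_j\in\Z\}$. For all $k\in\N$,
\begin{equation}\label{eq:formula}
\mu_\pm(\Phi^k)=k\hat\mu(\Phi)+\sum_j\sigma(ka_j)+\beta_\pm(k),
\end{equation}
where $\beta_\pm(k)$ depend on $k$ only through $Z_k$, and $-|Z_k|\leq\beta_-(k)\leq0\leq\beta_+(k)\leq|Z_k|$.
\end{lem}

\begin{proof}
The angles of $\Phi^k$ are the $ka_j$. The generalized $1$-eigenspace $V$ of $P^k$ is symplectic, is determined by $Z_k$, and has dimension $2|Z_k|$. On $V$ we have $P^k=e^{kY}$, where $Y$ is the nilpotent logarithm of the unipotent part of $P$. Apply \eqref{eq:SZ} on the symplectic complement of $V$. By additivity we obtain \eqref{eq:formula}, with $\beta_\pm(k)$ the indices of the path $e^{tkY}|_V$, whose mean index is zero.

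The nullity of $e^{cY}|_V$ is the same for all $c>0$. So (I1) and (I2) give $\beta_-(k)=s_+-|Z_k|$ and $\beta_+(k)=|Z_k|-s_-$, where $s_\pm$ count the positive and negative squares of $\omega(v,Yv)$ on $V$. Being nilpotent, $Y$ preserves a Lagrangian subspace of $V$. The quadratic form vanishes on this subspace, so $s_\pm\leq|Z_k|$.
\end{proof}

Since $|\sigma|<1$, the lemma implies
\begin{equation}\label{eq:mean}
|\mu_\pm-\hat\mu|\leq d,\qquad\mu_-<\hat\mu+d .
\end{equation}
In particular, dynamical convexity forces $\hat\mu_i>0$.

\subsection{Index recurrence}
Let $a_{ij}$ be the angles of $\gamma_i$. Fix a common multiple $L$ of the periods in (G4) and of the denominators of the rational $a_{ij}$. Call $(N,k_1,\dots,k_r)\in\N^{r+1}$ an \textit{$\varepsilon$-tuple} if, for all $i$ and $j$,
\[
d\mid N,\qquad L\mid k_i,\qquad|k_i\hat\mu_i-2N|<\varepsilon,\qquad\dist(k_ia_{ij},\Z)<\varepsilon .
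\]
Such tuples exist with $N$ arbitrarily large. Indeed, Dirichlet's theorem provides large multiples $N$ of $d$ for which all the numbers $2N/(L\hat\mu_i)$ and $2Na_{ij}/\hat\mu_i$ are as close to integers as we wish. Then take for $k_i/L$ the integer nearest to $2N/(L\hat\mu_i)$.

The following is the part of the common index jump and index recurrence theorems \cite{LZ02,GG20} that we need.

\begin{pro}\label{pro:window}
For sufficiently small $\varepsilon$, every $\varepsilon$-tuple satisfies:
\begin{itemize}
\item[(a)] $\mu_+(\gamma_i^{k_i})\leq2N+d$;
\item[(b)] $\mu_-(\gamma_i^{k_i+l})\geq2N+d$ for $l\geq1$;
\item[(c)] $\mu_+(\gamma_i^{k_i-l})\leq2N$ for $1\leq l<k_i$. Equality implies that $l=1$, that $\gamma_i$ is totally degenerate, and that $\hat\mu(\gamma_i^{k_i-1})+d=2N$.
\end{itemize}
\end{pro}

\begin{proof}
Part (a) follows from \eqref{eq:mean}. So do (b) and (c), with strict inequalities, when $l\hat\mu_i>2d+1$. Finitely many pairs $(i,l)$ remain. Take $\varepsilon<1/(2d+1)$ so small that $\dist(la_{ij},\Z)>\varepsilon$ for these pairs and all irrational $a_{ij}$. Then $Z_{k_i\pm l}=Z_l$, and $\sigma((k_i\pm l)a_{ij})$ is within $2\varepsilon$ of $\pm\sigma(la_{ij})$. By \eqref{eq:formula}, the identities
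\begin{align*}
\mu_-(\gamma_i^{k_i+l})&=2N+\mu_-(\gamma_i^l),\\
\mu_+(\gamma_i^{k_i-l})&=2N-\mu_-(\gamma_i^l)+\beta_-(l)+\beta_+(l)
\end{align*}
hold up to an error less than $1$. They hold exactly because all terms are integers. Now $\mu_-(\gamma_i^l)\geq d$, $\beta_-(l)\leq0$ and $\beta_+(l)\leq d$, which gives both inequalities.

Equality in (c) forces $\mu_-(\gamma_i^l)=d$, $\beta_-(l)=0$ and $|Z_l|=d$. So there are $d$ angles, all in $\frac1l\Z$, and $l\hat\mu_i=d$ by \eqref{eq:formula}. If $l\geq2$, then $\sigma(a_{ij})\leq1-\frac2l$ for all $j$, whence
\[
\mu_-(\gamma_i)\leq\tfrac dl+d\bigl(1-\tfrac2l\bigr)<d .
\]
This contradicts dynamical convexity. Hence $l=1$, $\gamma_i$ is totally degenerate, and $\hat\mu_i=d$. The integer $k_id$ is within $\varepsilon$ of $2N$, so it equals $2N$.
\end{proof}

\section{Multiplicity and ellipticity of closed Reeb orbits}\label{sec:proofs}

Fix $\varepsilon<\frac12$ as in Proposition~\ref{pro:window}, with $\varepsilon\sum_i|\hat\chi_i|/\hat\mu_i<1$. Both theorems start from the following Euler characteristic count, which goes back to \cite{W08} and is used in the same way in \cite{DQX26}.

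\begin{lem}\label{lem:top}
For every $\varepsilon$-tuple there is an $i$ with $\SH^{S^1}_{2N+d}(\gamma_i^{k_i})\neq0$.
\end{lem}

\begin{proof}
Write $N=hd$. Since $L\mid k_i$, the integer $E=\sum_i\sum_{k\leq k_i}\chi(\gamma_i^k)$ equals $\sum_ik_i\hat\chi_i$. By (G4) it differs from $(-1)^dhB$ by less than $1$, so $E=(-1)^dhB$.

Suppose the lemma fails. By Proposition~\ref{pro:window} and \eqref{eq:supp}, the iterates $\gamma_i^k$ with $k\leq k_i$ then have all their homology in degrees below $2N+d$, and the other iterates have none there. Hence $\sum_{m<2N+d}(-1)^mc_m=E$. Now (G3) with $K=2N+d-1$ and (G1) give $-hB+(hB-1)\geq0$, which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{multiplicity}}
We can choose an $\varepsilon$-tuple for which no $\gamma_i^k$ with $k<k_i$ has homology in degree $2N$. Otherwise equality would occur in Proposition~\ref{pro:window}(c) for one fixed $i$ and arbitrarily large $N$, and (G5) would produce infinitely many simple orbits.

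Apply (G2) with $h=N/d$. The $\lfloor d/2\rfloor$ orbits $\eta_m$ with $d/2\leq m<d$ have homology in the degrees $2N-d+2m\in[2N,2N+d)$. By Proposition~\ref{pro:window} and our choice of tuple, each has the form $\gamma_i^{k_i}$. Their periods differ, so they cover different simple orbits. (For odd $d$ the degree $2N$ does not occur here, and any $\varepsilon$-tuple would do.)

The orbit from Lemma~\ref{lem:top} also has the form $\gamma_i^{k_i}$. It has $\mu_+=2N+d$, by \eqref{eq:supp} and Proposition~\ref{pro:window}(a). By Theorem~\ref{endpoint} it has no homology in any other degree, so it is none of the $\eta_m$ above. Therefore $r\geq\lfloor d/2\rfloor+1=\lfloor\frac{n+1}2\rfloor$. \qed

\subsection{Proof of Theorem~\ref{elliptic}}
By non-degeneracy, all $a_{ij}$ are irrational and $\beta_\pm=0$. Take any $\varepsilon$-tuple, and let $i$ be given by Lemma~\ref{lem:top}. Then $\mu_\pm(\gamma_i^{k_i})=2N+d$, so \eqref{eq:formula} gives $\sum_j\sigma(k_ia_{ij})>d-1$. There are at most $d$ terms, each less than $1$. Hence there are exactly $d$ terms and all are positive:
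\begin{equation}\label{eq:side}
0<\{k_ia_{ij}\}<\tfrac12,\qquad j=1,\dots,d .
\end{equation}
In particular, the conjugate of a listed eigenvalue $\lambda$ is never listed. So the Krein form is positive definite on $E_\lambda$. The linearized return map $P$ is unitary there, and thus acts as the scalar $\lambda$. The real and imaginary parts of Krein-orthonormal bases of these spaces split $\R^{2d}$ into $d$ mutually $\omega$-orthogonal planes, which $P$ rotates through $2\pi a_{ij}$. Thus $\gamma_i$ is irrationally elliptic.

To find a second orbit we reverse the tuple, as in \cite{HW22,DQX26}. Start from an $\frac\varepsilon2$-tuple $(N,k_1,\dots,k_r)$ and its index $i$. Take an $\varepsilon'$-tuple $(N',k_1',\dots,k_r')$ with all entries larger, where $\varepsilon'<\min_j\{k_ia_{ij}\}<\frac\varepsilon2$. The difference of the two is an $\varepsilon$-tuple, and $\{(k_i'-k_i)a_{ij}\}>\frac12$ for all $j$. So \eqref{eq:side} fails for $i$ and the new tuple. Lemma~\ref{lem:top}, applied to this tuple, therefore selects a different simple orbit, which is irrationally elliptic by the first paragraph. \qed

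\begin{thebibliography}{GHHM13}

\bibitem[AM17]{AM17} M. Abreu and L. Macarini, \textit{Multiplicity of periodic orbits for dynamically convex contact forms}, J. Fixed Point Theory Appl. 19 (2017), 175--204.

\bibitem[C93]{C93} K.-C. Chang, \textit{Infinite Dimensional Morse Theory and Multiple Solution Problems}, Birkh\"auser, 1993.

\bibitem[CGG24]{CGG24} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, \textit{Closed orbits of dynamically convex Reeb flows: towards the HZ- and multiplicity conjectures}, arXiv:2410.13093.

\bibitem[CGG26]{CGG26} E. \c{C}ineli, V. L. Ginzburg and B. Z. G\"urel, \textit{Filtered symplectic homology and closed Reeb orbits}, arXiv:2606.13372.

\bibitem[DQX26]{DQX26} H. Duan, Z. Qi and D. Xie, \textit{Local homology and closed Reeb orbits on fiberwise star-shaped hypersurfaces in $T^*S^n$}, arXiv:2603.07894, version of December 2026.

\bibitem[F20]{F20} E. Fender, \textit{Local symplectic homology of Reeb orbits}, arXiv:2010.01438.

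\bibitem[F89]{F89} A. Floer, \textit{Symplectic fixed points and holomorphic spheres}, Comm. Math. Phys. 120 (1989), 575--611.

\bibitem[G10]{G10} V. L. Ginzburg, \textit{The Conley conjecture}, Ann. of Math. 172 (2010), 1127--1180.

\bibitem[GG15]{GG15} V. L. Ginzburg and Y. G\"oren, \textit{Iterated index and the mean Euler characteristic}, J. Topol. Anal. 7 (2015), 453--481.

\bibitem[GG10]{GG10} V. L. Ginzburg and B. Z. G\"urel, \textit{Local Floer homology and the action gap}, J. Symplectic Geom. 8 (2010), 323--357.

\bibitem[GG20]{GG20} V. L. Ginzburg and B. Z. G\"urel, \textit{Lusternik--Schnirelmann theory and closed Reeb orbits}, Math. Z. 295 (2020), 515--582.

\bibitem[GGM18]{GGM18} V. L. Ginzburg, B. Z. G\"urel and L. Macarini, \textit{Multiplicity of closed Reeb orbits on prequantization bundles}, Israel J. Math. 228 (2018), 407--453.

\bibitem[GHHM13]{GHHM13} V. L. Ginzburg, D. Hein, U. L. Hryniewicz and L. Macarini, \textit{Closed Reeb orbits on the sphere and symplectically degenerate maxima}, Acta Math. Vietnam. 38 (2013), 55--78.

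\bibitem[GM69]{GM69} D. Gromoll and W. Meyer, \textit{On differentiable functions with isolated critical points}, Topology 8 (1969), 361--369.

\bibitem[HW22]{HW22} M. Hamid and W. Wang, \textit{A symmetric property in the enhanced common index jump theorem with applications to the closed geodesic problem}, Discrete Contin. Dyn. Syst. 42 (2022).

\bibitem[H09]{H09} N. Hingston, \textit{Subharmonic solutions of Hamiltonian equations on tori}, Ann. of Math. 170 (2009), 529--560.

\bibitem[HS95]{HS95} H. Hofer and D. Salamon, \textit{Floer homology and Novikov rings}, The Floer Memorial Volume, Birkh\"auser, 1995, 483--524.

\bibitem[HM15]{HM15} U. L. Hryniewicz and L. Macarini, \textit{Local contact homology and applications}, J. Topol. Anal. 7 (2015), 167--238.

\bibitem[LLW25]{LLW25} X. Li, H. Liu and W. Wang, \textit{Two irrationally elliptic closed orbits of Reeb flows on the boundary of star-shaped domain in $\R^{2n}$}, arXiv:2510.06597.

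\bibitem[L02]{L02} Y. Long, \textit{Index Theory for Symplectic Paths with Applications}, Birkh\"auser, 2002.

\bibitem[LZ02]{LZ02} Y. Long and C. Zhu, \textit{Closed characteristics on compact convex hypersurfaces in $\R^{2n}$}, Ann. of Math. 155 (2002), 317--368.

\bibitem[SZ92]{SZ92} D. Salamon and E. Zehnder, \textit{Morse theory for periodic solutions of Hamiltonian systems and the Maslov index}, Comm. Pure Appl. Math. 45 (1992), 1303--1360.

\bibitem[W08]{W08} W. Wang, \textit{Closed geodesics on positively curved Finsler spheres}, Adv. Math. 218 (2008), 1566--1603.

\bibitem[Z83]{Z83} W. Ziller, \textit{Geometry of the Katok examples}, Ergodic Theory Dynam. Systems 3 (1983), 135--157.

\end{thebibliography}

\end{document}
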